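# Roughness at the depinning threshold for a long-range string with hierarchical elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the roughness exponent $\zeta$ of the critical string for long-range harmonic elasticity, taken in Dyson's hierarchical form. The no-passing rule reduces each change of scale exactly to a first-passage problem. When every block contains $n$ sub-blocks, we prove that
$$\zeta=\frac12-\frac{\ln(6\ln n/\pi^2)}{2\ln n}+o\!\left(\frac1{\ln n}\right).$$
For large $n$, the exponent is thus strictly above the one-loop value $1/3$ and strictly below the Larkin value $1/2$, hence below the values measured for cracks and contact lines. For the translation-invariant kernel these inequalities are known from simulations, and our proof does not extend to that case.

---

An elastic line driven through a random medium stays pinned up to a critical force $f_c$. At this force its width grows with its length as $W\sim L^\zeta$. For a crack front [1] and for the edge of a liquid meniscus [2], the elastic couplings decay as the inverse square of the distance, so that the stiffness of a deformation is inversely proportional to its wavelength.

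The value of $\zeta$ for this elasticity has been approached in several ways. Larkin's model, where the random force does not depend on the position of the line, gives $1/2$ [3]. The functional renormalization group gives $1/3$ at one loop [4] and $0.47$ at two loops [5]. For short-range elasticity it has been carried to three loops [6]. Rosso and Krauth [7] computed the critical string numerically and found $\zeta\simeq0.39$, and Duemmer and Krauth [8] later found $0.385\pm0.005$. It was concluded in [7] that $\zeta$ exceeds the one-loop value and is incompatible with the experimental value $0.56\pm0.03$ [9,10]. Both conclusions rest on finite-size data. We know of no published proof that places the exponent of a long-range string between $1/3$ and $1/2$.

In this paper we give such a proof, together with the asymptotic value of the exponent. It is restricted in two ways. Distances along the string are measured hierarchically, following Dyson [11], and the branching number $n$ must exceed a large constant that we do not compute. We therefore obtain no new value or bound for the translation-invariant kernel of [7]. Within these limits, we treat the observable of [7] without any loop expansion or scaling hypothesis.

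The string has $L=n^N$ sites with real heights $h_i$. For $0\le k\le N$, we divide it into blocks of level $k$, each made of $n^k$ consecutive sites. Let $\bar h_k(i)$ be the mean height of the level-$k$ block containing $i$, and put $m_k=n^{-k}$. The force on site $i$ is
$$
F_i=f+\eta(i,h_i)-\sum_{k=1}^N c_k\,[h_i-\bar h_k(i)], \tag{1}
$$
with $c_k=m_{k-1}-m_k$ for $k<N$ and $c_N=m_{N-1}$. Two sites whose smallest common block has length $D$ are then coupled by a spring of stiffness between $(n-1)/D^2$ and $n/D^2$.

The pinning force is $\eta=-\partial V/\partial h$. The Gaussian potentials $V(i,\cdot)$ are independent from site to site and have period $M$. Each is obtained by convolving white noise with a fixed smooth bump supported in a unit interval.

A string is *blocked* if $F_i\le0$ for all $i$. The critical force $f_c$ is the largest force at which a blocked string exists, and a blocked string at $f_c$ is a critical string $h^c$. We write $\mathbb E$ for the disorder average and set
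$$
W^2(L)=\mathbb E\;\frac1L\sum_i\big(h^c_i-\bar h^c_N\big)^2 .
$$

**Theorem.** *There are $n_0$ and $\epsilon_n\to0$ with the following property. Fix $n\ge n_0$ and $A\ge1$, and let $N\to\infty$ with $\sqrt L\le M\le L^A$. Then every limit point of $\ln W(L)/\ln L$ lies within $\epsilon_n/\ln n$ of*
$$
\zeta_n=\frac12-\frac{\ln(6\ln n/\pi^2)}{2\ln n}. \tag{2}
$$
*In particular, for large $n$ all these limit points lie strictly between $1/3$ and $1/2$.*

The allowed samples include the choice $M=L$ of [7]. The dependence of the width on $M$ has been studied numerically for short-range strings in [12].

Throughout the proof, $n$ is large and $o(1)$ refers to $n\to\infty$, uniformly in the level, in $N$ and in $M$. "Negligible" means smaller than every power of $1/n$. We put
$$a=1-1/n,\qquad b=\sqrt{\ln n},\qquad \Lambda=(\ln n)^2 .$$

To proceed, we isolate a block of level $k<N$ and tie each of its sites to an anchor at height $t$. Consider the configurations of the block that satisfy, at all its sites,
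$$
m_k(t-h_i)+\eta(i,h_i)-\sum_{l=1}^{k}c_l\,[h_i-\bar h_l(i)]\le0 . \tag{3}
$$
They form a nonempty closed set that is bounded below. The left side of (3) increases with $h_j$ for $j\ne i$, so the pointwise minimum of two solutions is a solution. This is the static form of Middleton's no-passing rule [13]. There is therefore a least solution $h(t)$. It satisfies (3) with equality, since otherwise one height could be lowered.

Let $y_k(t)$ be the mean height of $h(t)$ minus $t$. This process has three properties:

*i)* It is stationary and $M$-periodic.

*ii)* Disjoint blocks give independent copies of it.

*iii)* $t+y_k(t)$ is nondecreasing and left-continuous, as is each $h_i(t)$.

For *iii)*, note that a solution at $t$ remains one at smaller $t$, and that limits of solutions are solutions.

Now take a block of level $k+1<N$, with anchor $w$ and mean height $\bar h$. Since $m_{k+1}+c_{k+1}=m_k$, its inequalities are exactly those of its $n$ sub-blocks with the common anchor
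$$t=w/n+a\bar h .$$
Let $S(t)$ be the sum of the $n$ processes $y_k(t)$. Any solution has $\bar h\ge t+S(t)/n$, so its anchor satisfies $g(t)\ge w$, where $g(t)=t-aS(t)$.

Let $t^*$ be the least $t$ with $g(t)\ge w$. By *iii)* it exists and $g(t^*)=w$. The configuration formed by the $n$ least solutions at $t^*$ has anchor exactly $t^*$, and it lies below every other solution. We obtain the exact recursion
$$
y_{k+1}(w)=S(t^*)=\frac{t^*-w}{a},\qquad t^*=\min\{t:\ t-aS(t)\ge w\}. \tag{4}
$$

This is the equation of a single particle pulled through the random force $aS$, a problem studied for given disorder in [14]. Here the disorder is generated by the previous level.

By (4), $y_{k+1}(w)\le x$ if and only if $S(w+ax-a\tau)+\tau\le x$ for some $\tau\ge0$. As in Loynes' construction for queues [15], stationarity then gives the identity in law
$$
y_{k+1}\ \overset{d}{=}\ \min_{\tau\ge0}\,[S(-a\tau)+\tau]. \tag{5}
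$$

The anchor $t^*$ depends on the disorder, and we need a bound on the resulting bias. It follows from an argument of the ballot type [16]. Let $\Gamma\ge0$ be a function of the disorder in the sub-blocks, and let $\Gamma(t)$ be its value when heights are measured from $t$.

By *iii)*, $g(t')-g(t)\le n(t'-t)$ for $t'>t$. Since $g(t^*(w))=w$, the values of $w$ for which $t^*$ falls in a given set have measure at most $n$ times the measure of that set. We integrate over one period and use stationarity to get
$$
\mathbb E\,\Gamma(t^*)\le n\,\mathbb E\,\Gamma(0). \tag{6}
$$
This bound can be iterated. For one sub-block lying $j$ levels down, probabilities increase by at most $n^j$ relative to a fixed anchor. For all sub-blocks of one level jointly, they increase by at most one factor $n$ for each enclosing block at which (4) is used.

Let $\mu_k$ and $\sigma_k^2$ be the mean and variance of $y_k$. We shall prove by induction that
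$$
\mathbb P(|y_k-\mu_k|>x\sigma_k)\le2e^{-x/\Lambda}\qquad(k\le N-1), \tag{7}
$$
$$
\sigma_{k+1}^2=\Big(\frac{\pi^2}{6}+o(1)\Big)\frac{n}{\ln n}\,\sigma_k^2\qquad(k\le N-2). \tag{8}
$$

At level $0$, the event $y_0>x$ requires $\eta(t+x)>x$. The event $y_0<-x$ requires $\eta(t-x')\le-x'$ for some $x'>x$. So $y_0$ has Gaussian tails, uniformly in $M$, and $\sigma_0$ converges as $M\to\infty$. The limit is positive, because a constant $y_0$ would force $\eta$ to be constant. Hence (7) holds at $k=0$ for large $n$.

Assume now (7) up to level $k$, and (8) for all earlier steps. In particular, $n^{2/5}\le\sigma_{l+1}/\sigma_l\le n^{1/2}$ for $l<k$. We write $y,\mu,\sigma$ for $y_k,\mu_k,\sigma_k$.

We first show that the whole block stays near its mean position:
$$
\mathbb P\Big(\max_i|h_i(t)-t-\mu|>2x\sigma\Big)\le3e^{-x/\Lambda}\qquad(x\ge1). \tag{9}
$$
Write
$$h_i-t-\mu=(y-\mu)+\sum_{l<k}[\bar h_l(i)-\bar h_{l+1}(i)].$$
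The term of index $l=k-j$ is at most twice the largest value of $|y_l-\mu_l|$ among the $n^j$ sub-blocks of that level, each taken at its own anchor. By (6) and (7), this largest value exceeds $xn^{j/3}\sigma_l$ with probability at most $2n^{2j}\exp(-xn^{j/3}/\Lambda)$. These probabilities sum to less than $e^{-x/\Lambda}$. Moreover, $\sum_{j\ge1}2n^{j/3}\sigma_{k-j}\le\sigma$. Together with (7), this proves (9).

The bound (9) implies that $y$ decorrelates. Let $\tilde y(t)$ be defined as $y(t)$, but using only solutions of (3) whose heights all lie within $2\Lambda^2\sigma$ of $t+\mu$. Put $\tilde y=\mu$ if there is none. Then $\tilde y(t)$ depends only on the disorder in that window, and $|\tilde y-\mu|\le2\Lambda^2\sigma$.

By (9), $\tilde y=y$ except with probability $3e^{-\Lambda}$, which is negligible. By (7), $\mathbb E(y-\tilde y)^2/\sigma^2$ is negligible too. Windows more than a unit apart carry independent disorder, so
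$$
|\mathrm{Cov}(y(0),y(t))|\le\sigma^2/n\qquad\text{for }5\Lambda^2\sigma\le|t|\le M/2. \tag{10}
$$

At short separations we use *iii)*. The variable $y(s)-y(0)+s$ is nonnegative and has mean $s$. We split its second moment at the value $3\Lambda^2\sigma$ and apply (7) above that value. This gives
$$
\mathbb E\,[y(s)-y(0)]^2\le4\sigma^2/\Lambda^4\qquad\text{for }0\le s\le\delta:=\sigma/\Lambda^6. \tag{11}
$$

We can now analyze (5). Define
$$
X(\tau)=\frac{n\mu-S(-a\tau)}{\sqrt n\,\sigma},\qquad Z=\max_{\tau\ge0}\Big[X(\tau)-\frac{\tau}{\sqrt n\,\sigma}\Big],
$$
so that $y_{k+1}\overset d=n\mu-\sqrt n\,\sigma Z$.

By (7), the $p$-th absolute moment of $(y-\mu)/\sigma$ is at most $2\,p!\,\Lambda^p$. Bernstein's inequality then gives $\mathbb P(|X(\tau)|>z)\le2e^{-z/3}$ for $z\ge1$. Consider a fine grid in $\tau$, of spacing $\sigma/n$. By *iii)*, $X(\tau)$ exceeds its value at the next grid point by at most $1/\sqrt n$. A union bound over this grid, and the inequality $Z\ge X(0)$, give
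$$
\mathbb P(|Z|>z)\le Cn^{3/2}e^{-z/3}. \tag{12}
$$
The same union bound shows that, except with negligible probability, the maximum is attained at some $\tau\le T:=\Lambda\sqrt n\,\sigma$. For $k\le N-2$ we have $T\le\Lambda\sigma_0\sqrt{L/n}\le M/3$, so the periodicity does not interfere with (10).

Next we pass to a coarse grid, of spacing $\delta$. By (11) and Bernstein's inequality, an increment of $X$ over a lag at most $\delta$ exceeds $1/\Lambda$ in absolute value with probability at most $2e^{-\Lambda^2/9}$. This remains negligible after summation over the fine grid in $[0,T]$. Thus, except with negligible probability,
$$
0\le Z-\max_{0\le j\le K}\,[X(j\delta)-d_j]\le\frac2\Lambda,\qquad d_j=\frac{j}{\sqrt n\,\Lambda^6},\quad K\simeq\sqrt n\,\Lambda^7. \tag{13}
$$

The vector $(X(j\delta))_j$ is a normalized sum of $n$ independent vectors. We apply the central limit theorem of Chernozhukov, Chetverikov and Kato (Proposition 2.1 of [17]). It concerns independent centered vectors of dimension $p$ whose coordinates $\xi$ satisfy
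$$\mathbb E\xi^2=1,\qquad \mathbb E|\xi|^3\le B,\qquad \mathbb E\xi^4\le B^2,\qquad \mathbb Ee^{|\xi|/B}\le2 .$$
For every rectangle, the probabilities given by the normalized sum and by the Gaussian vector of equal covariance differ by at most $C[B^2\ln^7(pn)/n]^{1/6}$.

Here $B=C\Lambda^3$ is admissible, so the error is below $n^{-1/7}$. We may therefore replace $X(j\delta)$ by a stationary Gaussian sequence $G_j$ of unit variance. By (10), its correlations are at most $1/n$ in absolute value for $|j-j'|\ge q:=\lceil10\Lambda^8\rceil$.

The correlations of $G$ at shorter lags are unknown, but we show that they do not affect the variance of $Z$ to leading order. Divide the indices into groups of length $q^3$, each followed by a gap of length $q$, rounding $K$ up as needed. Let $\rho(u)$ be the probability that the maximum of $G$ over one group exceeds $u$. Put
$$R(u)=\sum_{\text{groups}}\rho(u+d),$$
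where $d$ is the value of $d_j$ at the start of the group. Within a group, $d_j$ varies by less than $1/\Lambda$.

We use the normal comparison lemma (Theorem 4.2.1 of [18]). It implies that setting to zero a set of correlations of size at most $1/n$ changes $\mathbb P(G_j\le u_j\text{ for all }j)$ by at most $n^{-1}e^{-u^2/(1+1/n)}$ per pair, when all $u_j\ge u\ge0$.

Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. Apply the lemma to pairs among $q^2$ equally spaced points of a group. Bonferroni's inequality and the union bound then give
$$
\tfrac12q^2\,\bar\Phi(u)\le\rho(u)\le q^3\,\bar\Phi(u)\qquad(u\ge b/4). \tag{14}
$$
Hence the probability that $G_j-d_j>u$ somewhere in a gap is at most $2R(u)/q$.

For $u\ge b/2$, the lemma also allows us to treat the groups as independent, with an error at most $K^2n^{-1}e^{-u^2/(1+1/n)}\le n^{-1/5}$. Collecting the errors, we find for $u\ge b/2+3/\Lambda$, with $R_\pm=R(u\pm3/\Lambda)$,
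$$
e^{-(1+o(1))R_-}-\frac{2R_-}{q}-n^{-1/8}\ \le\ \mathbb P(Z\le u)\ \le\ e^{-R_+}+n^{-1/8}. \tag{15}
$$

It remains to find the logarithmic slope of $R$. Ehrhard's inequality [19] implies that $\psi(u)=\Phi^{-1}(1-\rho(u))$ is concave. By (14),
$$u-C\,\frac{\ln q}{b}\le\psi(u)\le u\qquad(u\ge b/4).$$
Compare $\psi'(u)$ with the slopes of the chords over $[u-b/4,u]$ and $[u,u+b]$. Since $\ln q=o(b^2)$, we get $\psi'=1+o(1)$ for $u\ge b/2$. As $\rho=\bar\Phi(\psi)$, it follows that
$$
-\frac{d\ln\rho}{du}=(1+o(1))\,u\qquad(u\ge b/2). \tag{16}
$$

By (14), $R(u)=n^{1/2+o(1)}e^{-u^2/2}$ on $[b/2,2b]$. So $R(u_0)=1$ at a point $u_0=(1+o(1))b$. Near $u_0$, the groups with $d>1$ contribute a vanishing fraction of $R$. Indeed, (16) suppresses each of their terms by $e^{-b/2}$ relative to a group with $d\le1/b$, and they are more numerous only by a power of $\ln n$. Equation (16) now yields
$$R(u_0+x/b)\to e^{-x}.$$
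It also yields $R(u_0+x/b)\le e^{-x/3}$ for $x>0$, and $R(u_0+x/b)\ge e^{|x|/3}$ for $x<0$ as long as the argument exceeds $b/2$.

Since $3/\Lambda=o(1/b)$, (15) shows that $b(Z-u_0)$ converges to the Gumbel law. Its tails are uniformly exponential, up to additive errors of order $n^{-1/8}$. By (12), the event $|Z|>\Lambda$ contributes negligibly to the second moment, so these errors contribute only $O(b^2\Lambda^2n^{-1/8})$. The variance therefore converges to that of the Gumbel law:
$$
\mathrm{Var}\,Z=\frac{\pi^2/6+o(1)}{\ln n}.
$$
This is (8).

To close the induction, note that $|y_{k+1}-\mu_{k+1}|/\sigma_{k+1}$ is distributed as $|Z-\mathbb EZ|/\sqrt{\mathrm{Var}Z}$, which is at most $b|Z-\mathbb EZ|$. By (12), $|\mathbb EZ|\le C\ln n$. The probability in (7) at level $k+1$ is then at most $e^{-x/(4b)}$ for $x\ge\Lambda\ln2$. For smaller $x$, (7) is trivial. Thus (7), (8) and (9) hold at all the stated levels.

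We finally turn to the critical string. From now on $n$ is fixed, $\sigma=\sigma_{N-1}$, and $S$ is the sum over the $n$ blocks of level $N-1$. The conditions $F_i\le0$ are the inequalities (3) for these blocks, with anchor $t=\bar h_N+f/m_{N-1}$.

A blocked string therefore lies above $h(t)$, which requires $S(t)/n\le-f/m_{N-1}$. Conversely, if this inequality holds at some $t$, then $h(t)$ is blocked. It follows that
$$
f_c=-\frac{m_{N-1}}{n}\,\min_tS(t),
$$
and that every critical string equals $h(t_c)$ for a minimizer $t_c$. In particular, all its forces vanish. Since $t_c$ is selected by the disorder, we bound the width at all anchors simultaneously.

For the upper bound, apply (9) to the $n$ blocks at each integer $t\in[0,M+1]$, and use monotonicity in between. Except with probability $3n(M+2)e^{-x/\Lambda}$, the width is at most $2x\sigma+1$ for all $t$. Integration over $x$ gives $W\le C\sigma\ln L$.

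For the lower bound, choose a level $l\le N-2$ such that the number $H$ of blocks of level $l+1$ satisfies $\ln^2L\le H\le n\ln^2L$. Call such a block *flat* if the mean heights of its $n$ sub-blocks have empirical variance below $\sigma_l^2/2$.

For independent sub-blocks at a fixed anchor, flatness requires one of two events. Either the average of the squared standardized variables is below $3/4$, or their average exceeds $1/2$ in absolute value. The first event has probability at most $e^{-cn/\Lambda^4}$, by the lower-tail bound for nonnegative variables with second moment at most $48\Lambda^4$. The second is bounded by Bernstein's inequality. The total is below $e^{-\sqrt n}$.

There are at most $2H$ blocks of levels $l+1,\dots,N-1$. By (6), at a fixed $t$ the probability that at least half of the $H$ blocks are flat is therefore at most
$$
n^{2H}\,2^H\,e^{-\sqrt n\,H/2}\le e^{-H}\le e^{-\ln^2L}.
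$$
Hence, with probability tending to one, $h(t)$ has width at least $\sigma_l/2$ at every multiple $t$ of $1/L$ in one period.

Take such a $t$ in $[t_c-1/L,\,t_c]$. As $S(t)\ge S(t_c)$, the mean height advances by at most $1/L$ between $t$ and $t_c$. No site moves backward, so no site advances by more than $1$. The critical string thus has width at least $\sigma_l/2-1$. Since $\sigma_l\ge\sigma/\sqrt H$, we conclude that
$$
\frac{\sigma_{N-1}}{C\ln L}\le W(L)\le C\,\sigma_{N-1}\ln L, \tag{17}
$$
with $C$ independent of $L$. Multiplying the $N-1$ factors in (8) and using $\ln L=N\ln n$ proves the theorem.

In conclusion, we have computed the roughness exponent of a hierarchical long-range string at the depinning threshold, asymptotically in the branching number. Adding the forces of $n$ independent blocks multiplies the variance by $n$, which alone would give Larkin's exponent. The string, however, stops at the strongest of about $\sqrt n$ available barriers, and this selection multiplies the variance by $\pi^2/(6\ln n)$. For large $n$, harmonic quasi-static elasticity in this model therefore gives $1/3<\zeta<1/2$ and cannot produce the experimental exponent.

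The expression (2) has a minimum at $\ln n=e\pi^2/6$, where it equals $1/2-3/(e\pi^2)\simeq0.388$. This agrees with the simulations [7,8], but the theorem does not control the error at so small an $n$, and the agreement may be accidental. For the translation-invariant kernel, neighboring blocks no longer interact through a single anchor and (4) fails. A proof of $\zeta<1/2$ in that case remains open.
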